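\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}

\title{Tacnode kernels and the classification of lattice limits\\ for interlacing particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

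\begin{document}

\maketitle

\begin{abstract}
Borodin and Duits found a tacnode kernel in a system of interlacing particles whose jump rates alternate between two values. We allow an arbitrary rate parameter on each level and determine all limits of the system on the lattice scale, with no assumption on the parameters, the time or the location. Every limit consists of independent blocks. A block is frozen, or an extended discrete sine process, or a determinantal process built from pairs of Laguerre--P\'olya functions. The last class contains a family of distinct tacnode processes with infinitely many parameters. For each of them, including that of Borodin and Duits, we give a necessary and sufficient condition for convergence.

\textbf{Keywords}: Determinantal point processes. Random growth. Tacnode. Laguerre--P\'olya class. Universality.
\end{abstract}

\section{Introduction}

In \cite{BD} Borodin and Duits studied a special case of the growth model of Borodin and Ferrari \cite{BF}, in which two cusps of the limiting domain meet in a tacnode. Their main theorem computes the limit of the correlation kernel at that point. It concerns one choice of the jump rates, and it leaves two questions open: which other rates lead to the same kernel, and which other kernels can take its place? We take up both questions in this paper.

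The model has $m$ particles $x_1^m<\dots<x_m^m$ on the $m$-th level of the grid $\Z\times\{1,2,\dots\}$. They start from $x_k^m=k-m-1$ and always interlace,
\begin{equation}\label{eq:interlace}
x_k^{m+1}<x_k^m\le x_{k+1}^{m+1}.
\end{equation}
Let $r_1,r_2,\dots$ be positive numbers. Independently of the others, a particle on level $m$ tries to step to the left at rate $r_m$ and to the right at rate $1/r_m$. The outcome is decided as follows.
\begin{enumerate}
\item If the step would break the interlacing with level $m-1$, it is cancelled.
\item If not, it is carried out. Those particles on higher levels that have to make the same step to preserve \eqref{eq:interlace} make it at the same moment.
\end{enumerate}
The case treated in \cite{BD} is $r_m=\eps$ for odd $m$ and $r_m=\eps^{-1}$ for even $m$, with $\eps\downarrow0$. The horizontal coordinate is not rescaled near the tacnode, so the limit lives on finitely many copies of $\Z$. We call any limit of this kind a \emph{lattice limit}.

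Several lattice limits are known in this and closely related models. In the bulk one finds extensions of the discrete sine process \cite{Bor,BS}. There are also the discrete Bessel process \cite{BOO,J1} and the discrete Hermite process \cite{BO}. For equal rates, Borodin and Kuan \cite{BK} obtained extended sine processes, and a pair of independent discrete Bessel processes at short times. Sine and Bessel limits for inhomogeneous data were established in \cite{GP,ABPW,A}. Each of these results assumes a particular asymptotic regime. Tacnodes have also been analyzed for non-intersecting paths \cite{AFvM,DKZ,J2,FV} and for tilings of non-convex polygons \cite{AJvM}, but those are other models with other kernels. We know of no extension of the theorem of \cite{BD} to general rates, and of no earlier classification of the lattice limits.

We prove three theorems. The first extends the limit theorem of \cite{BD} to arbitrary $r_m$. The Gaussian factors in their kernel are replaced by two Laguerre--P\'olya functions with positive zeros, and every such pair occurs. The second, which is our main result, says that nothing else can happen: every lattice limit is assembled from independent pieces, each of which is one of these processes, an extended sine process, or frozen. The third returns to the tacnode. It shows that different parameters give different tacnode processes and describes their domains of attraction. For the process of \cite{BD} the answer is a condition of Lindeberg type.

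As in \cite{BD}, the system is observed at a single time. Limits that require a horizontal rescaling, such as the Airy and Pearcey processes, look frozen on the lattice scale and are not resolved here.

We follow the method of Okounkov \cite{O}, in which the sine kernel appears as a residue when two contours are made to cross. The difficulty is that arbitrary rates provide no limiting action to guide the choice of contours. We integrate instead along the curve on which the function in the kernel attains its maximum modulus, and we bound the length of that curve uniformly in all parameters. An analogous curve appears in free convolution \cite{Bi} and was used as a contour for deformed random matrices in \cite{S}. Laguerre--P\'olya functions are also known as limiting data for random matrices and for particle systems on the real line, see \cite{OV,KT,M}.

The results are formulated in Section 2. Section 3 contains the proofs.

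\section{Statement of results}

A point process on a countable set is a random subset of it. It is determinantal with kernel $K$ if it contains any given finite set $X$ with probability $\det[K(p,q)]_{p,q\in X}$. Convergence of point processes means convergence of all these probabilities. Replacing $K(p,q)$ by $f(p)K(p,q)/f(q)$ does not change the process.

For a site $p=(x,m)$ write $m_p=m$, and for $t>0$ put
\begin{equation}\label{eq:G}
G_p(w)=w^{x}\,\e^{t(w+1/w)}\prod_{l=1}^{m}(1-w/r_l).
\end{equation}
By \cite[Cor.~2.26]{BF}, with $\alpha_l=1/r_l$, the particles at time $t$ form a determinantal process with kernel
\begin{equation}\label{eq:K}
K(p,q)=-\frac{\chi_{m_p<m_q}}{2\pi\ii}\oint_{\Gamma_0}\frac{G_p(w)}{G_q(w)}\frac{\dd w}{w}
+\frac1{(2\pi\ii)^2}\oint_{\Gamma_r}\oint_{\Gamma_0}\frac{G_p(w)}{G_q(z)}\frac{\dd w\,\dd z}{z(w-z)}.
\end{equation}
Here $\chi$ is an indicator, $\Gamma_0$ is a small circle about the origin, and $\Gamma_r$ surrounds $r_1,\dots,r_{m_q}$ and leaves $\Gamma_0$ outside. Both are positively oriented.

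From now on the rates $r_l$, the time $t$ and $N$ sites $p_j=(x_j,m_j)$ with $m_1<\dots<m_N$ depend in an arbitrary way on an index $n\to\infty$, which we usually suppress. The number $N$ is fixed. Let $\PP_n$ be the process on $\Z\times\{1,\dots,N\}$ that contains $(x,j)$ when there is a particle at $(x_j+x,m_j)$. The lattice limits are the limits of such sequences $\PP_n$.

To describe them we need two classes of functions on $\C^*=\C\setminus\{0\}$. The class $\LL$ consists of the functions
\begin{equation}\label{eq:L}
F(w)=Cw^dE_+(w)E_-(1/w),\qquad E_\pm(w)=\e^{\kappa_\pm w-\sigma_\pm w^2/2}\prod_{l\ge1}(1-a_l^\pm w)\e^{a_l^\pm w},
\end{equation}
with $C\in\R\setminus\{0\}$, $d\in\Z$, $\kappa_\pm\in\R$, $\sigma_\pm\ge0$, $a_l^\pm\ge0$ and $\sum_l(a_l^\pm)^2<\infty$. Thus $E_\pm$ are Laguerre--P\'olya functions whose zeros are positive. The subclass $\LL_0$ consists of the functions
\[
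Cw^d\e^{-s_+w-s_-/w}\prod_{l\ge1}(1-a_l^+w)(1-a_l^-/w),\qquad s_\pm\ge0,\quad \sum_l a_l^\pm<\infty .
\]
We call $F_1,\dots,F_N\in\LL$ a \emph{chain} if $F_k/F_j\in\LL_0$ for $j<k$. We write $f_n\Rightarrow F$ if $c_nf_n\to F$ locally uniformly on $\C^*$ for some real constants $c_n$.

For any scale $\rho>0$ the function $G_p(\rho w)$ is of the form \eqref{eq:L}, with $\sigma_\pm=0$, products over $l\le m$, and
\begin{equation}\label{eq:param}
a_l^+=\frac{\rho}{r_l}\chi_{r_l\ge\rho},\qquad a_l^-=\frac{r_l}{\rho}\chi_{r_l<\rho},\qquad
\kappa_\pm=t\rho^{\pm1}-\sum_{l\le m}a_l^\pm,\qquad d=x+\#\{l\le m\mid r_l<\rho\}.
\end{equation}

To $F\in\LL$ we attach an interval and a contour. Let $d_-$ and $d_+$ be the infimum and the supremum of the exponents in the Laurent series of $F$, and set
\[
I(F)=\{x\in\Z\mid -d_+\le x<-d_-\}.
\]
The number $d_\pm$ is finite precisely when $E_\pm$ is a polynomial, so typically $I(F)=\Z$. Let $\gamma_F$ be the positive imaginary axis, with one exception. If $E_+$ is a polynomial times $\e^{sw}$ with $s\ne0$, then at $|z|=\e$ the path turns along the circle and continues to infinity on the ray $\arg z=\pi/4$ if $s>0$, or $\arg z=3\pi/4$ if $s<0$. The same rule is applied in $|z|\le 1/\e$ if $E_-$ has this form. For any path $\gamma$ from $0$ to $\infty$ in the closed upper half plane, $\Sigma(\gamma)$ denotes $\gamma$ run from $\infty$ to $0$, followed by its mirror image run from $0$ to $\infty$. In the typical case $\Sigma(\gamma_F)$ is the imaginary axis, oriented downwards.

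Given a chain, define for $x\in I(F_j)$ and $y\in I(F_k)$
\begin{equation}\label{eq:KK}
\KK(x,j;y,k)=\frac1{2\pi\ii}\int_{-\ii}^{\ii}\frac{F_j(w)}{F_k(w)}w^{x-y-1}\dd w
+\frac1{(2\pi\ii)^2}\int_{\Sigma(\gamma_{F_k})}\oint_{|w|=1}\frac{F_j(w)w^x}{F_k(z)z^{y}}\frac{\dd w\,\dd z}{z(w-z)}.
\end{equation}
The single integral follows the unit circle, to the right of the origin if $j\ge k$ and to the left if $j<k$.

\begin{theorem}\label{th:limit}
Let $F_1,\dots,F_N$ be a chain. Suppose that $c_jG_{p_j}(\rho w)\to F_j(w)$ locally uniformly on $\C^*$, for some $\rho>0$ and real $c_j$ depending on $n$. Then
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\frac{c_j}{c_k}\rho^{\,y-x}K\big((x_j+x,m_j),(x_k+y,m_k)\big)=\KK(x,j;y,k)
\end{equation}
for $x\in I(F_j)$ and $y\in I(F_k)$. Every chain arises in this way, so $\KK$ always defines a point process.
\end{theorem}

\begin{remark}\label{rem:BD}
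Take the alternating rates with $\eps=\epsilon/L$, and let $t=\epsilon L$, $\rho=1$, $m_j=[2L^2(1+\mu_j/L)]$ and $x_j=-[(m_j+1)/2]$. (The arXiv version of \cite{BD} omits the factor $2$ in $m_j$.) The hypothesis holds with
\begin{equation}\label{eq:BD}
F_j(w)=\exp\Big(-\epsilon\mu_j(w+1/w)-\frac{\epsilon^2}2(w+1/w)^2\Big),
\end{equation}
and \eqref{eq:limit} is the main theorem of \cite{BD}. To reach the contours used there, cut the imaginary axis at $\pm\ii$ and rejoin its inner and outer parts along the two sides of the right half of the unit circle. For $N=1$, the functions $\e^{s(1/w-w)}$ and $\e^{sw-w^2/2}$ give the discrete Bessel and the (reflected) discrete Hermite process.
\end{remark}

The other kernels we need are extensions of the discrete sine kernel from \cite{Bor,BS}. For $\theta\in(0,\pi)$ and a chain $Q_1,\dots,Q_N$ in $\LL_0$, put
\begin{equation}\label{eq:sine}
\mathcal S(x,j;y,k)=\frac1{2\pi\ii}\int_{\e^{-\ii\theta}}^{\e^{\ii\theta}}\frac{Q_j(w)}{Q_k(w)}w^{x-y-1}\dd w,
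\end{equation}
with the same rule for the arc as in \eqref{eq:KK}. Our main result states that the list is now complete.

\begin{theorem}\label{th:class}
Let the rates, the time and the sites $p_j$ depend on $n$ in any way, and let $\PP$ be a subsequential limit of $\PP_n$. Then $\Z\times\{1,\dots,N\}$ can be partitioned into blocks such that the restrictions of $\PP$ to the blocks are independent. Each block has one of the following forms, for some $J\subset\{1,\dots,N\}$.
\begin{enumerate}
\item It is $\bigcup_{j\in J}I(F_j)\times\{j\}$ for a chain $(F_j)_{j\in J}$, and the restriction has the kernel \eqref{eq:KK}.
\item It is $\Z\times J$, and the restriction has a kernel of the form \eqref{eq:sine}.
\item It is $\Z\times J$, and it is almost surely empty or almost surely full.
\end{enumerate}
All kernels in {\rm 1} and {\rm 2} occur.
\end{theorem}

For a single level we can also say exactly how the blocks combine. Write $\PP_F$ for the process on $I(F)$ with kernel \eqref{eq:KK} for $N=1$ and $F_1=F$.

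\begin{corollary}\label{cor:one}
The lattice limits with $N=1$ are precisely the following processes on $\Z$.
\begin{enumerate}
\item The discrete sine processes, with any density in $[0,1]$.
\item The processes $\PP_F$ with $I(F)=\Z$.
\item Independent processes $\PP_{w^dE_+(w)}$ on $\{x<-d\}$ and $\PP_{w^{d'}E_-(1/w)}$ on $\{x\ge-d'\}$, with all sites in between occupied. Here $d\ge d'$, and $E_\pm$ are as in \eqref{eq:L} and are not polynomials.
\end{enumerate}
\end{corollary}

We now return to the tacnode. For $F\in\LL$ and $\mu\in\R$ put
\[
F_\mu(w)=F(w)\e^{-\mu(w+1/w)}.
\]
If $\sigma_+,\sigma_->0$, then $I(F_\mu)=\Z$ for all $\mu$. Each choice of $\mu_1<\dots<\mu_N$ then gives a chain $(F_{\mu_j})$ and a process on $\Z\times\{1,\dots,N\}$. We call this family of processes the \emph{tacnode process} $\TT_F$. By \eqref{eq:BD}, the process of Borodin and Duits corresponds to
\[
F^\epsilon(w)=\e^{-\epsilon^2(w^2+w^{-2})/2},
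\]
where our $\mu$ is their $\epsilon\mu$.

To speak of convergence to $\TT_F$ we have to say which level corresponds to $\mu$. Let a scale $\rho$, an integer $d$ and levels $m(\mu)$, $\mu\in\R$, be given, all depending on $n$. With $a_l^\pm$ as in \eqref{eq:param}, assume that for $\mu<\nu$ and both signs
\begin{equation}\label{eq:window}
\sum_{m(\mu)<l\le m(\nu)}a_l^\pm\to\nu-\mu,\qquad \max_{m(\mu)<l\le m(\nu)}a_l^\pm\to0 .
\end{equation}
This involves only the rates between the observed levels. In the setting of Remark \ref{rem:BD} these are $\OO(L)$ levels out of about $2L^2$. Center the level $m(\mu)$ at the site
\[
p(\mu)=\big(d-\#\{l\le m(\mu)\mid r_l<\rho\},\,m(\mu)\big).
\]
We say that the system converges to $\TT_F$ if, for all $\mu_1<\dots<\mu_N$, the process $\PP_n$ with $p_j=p(\mu_j)$ converges to the corresponding member of $\TT_F$.

\begin{theorem}\label{th:tac}
Let $F\in\LL$ with $\sigma_+,\sigma_->0$.
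\begin{enumerate}
\item The tacnode process $\TT_F$ determines $F$ up to a constant factor.
\item Under \eqref{eq:window}, the system converges to $\TT_F$ if and only if $G_{p(0)}(\rho w)\Rightarrow F(w)$.
\item Under \eqref{eq:window}, the system converges to the process of Borodin and Duits with parameter $\epsilon>0$ if and only if $d=0$ for large $n$ and, for both signs,
\begin{equation}\label{eq:lind}
t\rho^{\pm1}-\sum_{l\le m(0)}a_l^\pm\to0,\qquad \sum_{l\le m(0)}(a_l^\pm)^2\to\epsilon^2,\qquad \max_{l\le m(0)}a_l^\pm\to0 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
By \eqref{eq:lind}, the periodicity of the rates in \cite{BD} plays no role, and neither does the fact that they take only two values. On the other hand, small changes in their model can be seen at the tacnode. Inserting at the bottom one level with a fixed parameter $r$ multiplies $F^\epsilon$ by $1-w/r$. Inserting $[sL]$ levels with parameter $\eps$ multiplies it, after recentering, by $\e^{-s\epsilon/w}$. By the first part of the theorem, both changes lead to different tacnode processes.
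\end{remark}

\section{Proofs}

We write points of the closed upper half plane as $\e^{u+\ii\theta}$ with $\theta\in[0,\pi]$, and we put $c=\cos\theta$. Arc length in the $(u,\theta)$-plane is $\dd\ell=|\dd z|/|z|$. The open upper half plane is $\HH$, and $M(f,s)=\max_{|w|=s}|f(w)|$. In estimates, $C$ is a constant that does not depend on $n$.

By Hadamard's three circles theorem, $\log M(f,\e^u)$ is convex in $u$. For $F\in\LL$ its slope tends to $d_\pm$ as $u\to\pm\infty$. Therefore
\begin{equation}\label{eq:coercive}
x\in I(F)\quad\Longleftrightarrow\quad \log M(F,\e^u)+(x+\tfrac12)u\to+\infty\ \text{ as }u\to\pm\infty .
\end{equation}
If $x\notin I(F)$, this function is unbounded below, because its limiting slopes cannot vanish.

\subsection{Proof of Theorem \ref{th:limit}}

Fix a site $q$ and write $r_l=\e^{v_l}$. From $|1-w/r_l|^2=2\e^{u-v_l}(\cosh(u-v_l)-c)$ we get
\begin{equation}\label{eq:concave}
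\log|G_q(\e^{u+\ii\theta})|=2tc\cosh u+\frac12\sum_{l\le m_q}\log\lambda_l+(\text{a function of }u),\qquad \lambda_l=\cosh(u-v_l)-c .
\end{equation}
This is strictly concave in $c\in[-1,1]$. It therefore has a unique maximizer $c(u)=\cos\theta(u)$, which is continuous in $u$. We call the curve $u\mapsto\e^{u+\ii\theta(u)}$ the \emph{ridge} of $q$. By concavity, the minimum of $|G_q|$ on an arc of a circle $|z|=\e^u$ in the closed upper half plane is attained at an endpoint.

Call a simple path from $0$ to $\infty$ in the closed upper half plane \emph{admissible} for $q$ if $|z|$ is non-decreasing along it, it avoids the zeros of $G_q$, and it lies on the positive axis near both ends. The ridge is admissible, since \eqref{eq:concave} is increasing in $c$ when $|u|$ is large. The uniformity of all our estimates comes from the following lemma.

\begin{lemma}\label{lem:ridge}
There is an absolute constant $C_0$ such that, for every $\delta>0$, the part of the ridge in any square $[u_0,u_0+\delta]\times[\theta_0,\theta_0+\delta]$ has length at most $C_0\delta$.
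\end{lemma}

\begin{proof}
Where $|c(u)|<1$ we have
\begin{equation}\label{eq:crit}
\sum_l\lambda_l^{-1}=4t\cosh u,
\end{equation}
and $c(u)$ is real analytic by the implicit function theorem. Along the ridge, $\lambda_l'=\sinh(u-v_l)-c'$ and $\lambda_l''=\lambda_l+c-c''$. The operator $\dd^2/\dd u^2-1$ annihilates the right-hand side of \eqref{eq:crit}. Applying it to the left-hand side gives
\[
\sum_l\lambda_l^{-2}\Big(c''-c-2\lambda_l+2(\lambda_l')^2/\lambda_l\Big)=0 .
\]
For each $l$ we have $\lambda_l-(\lambda_l')^2/\lambda_l\le2(\lambda_l-|\lambda_l'|)\le2(\e^{-|u-v_l|}-c+|c'|)$. Hence
\begin{equation}\label{eq:ode}
c''\le7+4|c'| .
\end{equation}

The function $c$ is semialgebraic in $\e^u$ and equals $1$ for large $|u|$. So the set $\{|c|<1,\ c'\ne0\}$ has finitely many components, all bounded, which we call pieces. Off the pieces, $c$ is locally constant except at finitely many points. Let $P$ be a piece, and let $u_1$ be the endpoint of $P$ at which $c$ is smaller. Then either $c(u_1)=-1$, or $|c(u_1)|<1$ and $c'(u_1)=0$.

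In the second case, the derivative of $|c'|$ with respect to the distance from $u_1$ equals $c''$ on $P$. By \eqref{eq:ode} and Gronwall's inequality, $c(u)-c(u_1)\le C(u-u_1)^2$ for $u\in P$ with $|u-u_1|\le1$. Since $1-\cos(\theta-\theta')\le|\cos\theta-\cos\theta'|$ on $[0,\pi]$, the variation of $\theta(u)$ on $P$ is at most $C|P|$, with an absolute constant. (For $|P|>1$ this is trivial.)

The first case occurs for at most two pieces. Indeed, $c(u)=-1$ if and only if
\[
D(u)=4t\cosh u-\sum_l\frac1{\cosh(u-v_l)+1}\le0 .
\]
One computes $D''-D=3\sum_l(\cosh(u-v_l)+1)^{-2}>0$. Thus $D$ has no positive local maximum, and the set $\{D\le0\}$ is connected.

Now consider the square. The pieces of the second kind that lie inside $[u_0,u_0+\delta]$ contribute at most $C\delta$ to the variation of $\theta$. At most four other pieces meet this interval. Since $\theta$ is monotone on each of them, each contributes at most $\delta$ inside the square. The variation of $u$ is at most $\delta$.
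\end{proof}

Every path used below consists of parts of a ridge and parts of at most ten rays and circles centered at the origin. After increasing $C_0$, the conclusion of Lemma \ref{lem:ridge} holds for all of them.

Next we move the contours across each other, as in \cite{O} and \cite[Lemma 3.1]{BD}.

\begin{lemma}\label{lem:deform}
Let $\gamma$ be admissible for $q$ and meet the circle $|z|=\rho$ in a single point $\zeta=\rho\e^{\ii\vartheta}$. Then $K(p,q)=A+R$, where
\[
A=\frac1{2\pi\ii}\int_{\bar\zeta}^{\zeta}\frac{G_p(w)}{G_q(w)}\frac{\dd w}w,\qquad
R=\frac1{(2\pi\ii)^2}\int_{\Sigma(\gamma)}\oint_{|w|=\rho}\frac{G_p(w)}{G_q(z)}\frac{\dd w\,\dd z}{z(w-z)} .
\]
In $A$ we have $|w|=\rho$, and $\arg w$ runs from $-\vartheta$ to $\vartheta$ if $m_p\ge m_q$, and from $2\pi-\vartheta$ to $\vartheta$ if $m_p<m_q$. In both cases the maximum of $|G_p/G_q|$ on the arc is attained at $\zeta$.
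\end{lemma}

\begin{proof}
The two halves of $\Sigma(\gamma)$ cancel near $0$ and near $\infty$. What remains winds once around each zero of $G_q$ and does not wind around $0$, so it may replace $\Gamma_r$ in \eqref{eq:K}. Now enlarge $\Gamma_0$ to the circle $|w|=\rho$. For $|z|<\rho$ we cross the pole $w=z$. The double integral thus equals $R$ plus the integral of $G_p(z)/(2\pi\ii zG_q(z))$ from $\bar\zeta$ to $\zeta$, along a path that passes from the lower to the upper half plane just to the right of $0$.

If $m_p\ge m_q$, this integrand is analytic in $\C^*$, and we deform the path to the right arc. If $m_p<m_q$, the single integral in \eqref{eq:K} moves the crossing point to the left of $0$, and we deform the path to the left arc. The last claim holds because $|1-\rho\e^{\ii\theta}/r_l|$ increases on $[0,\pi]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:limit}]
Put $f_n(w)=c_jw^xG_{p_j}(\rho w)$ and $h_n(w)=c_kw^yG_{p_k}(\rho w)$, with limits $f=w^xF_j$ and $h=w^yF_k$. After rescaling by $\rho$, the expression under the limit in \eqref{eq:limit} is $A+R$ with $G_p,G_q,\rho$ replaced by $f_n,h_n,1$.

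We claim that there is $b>0$ such that
\begin{equation}\label{eq:lower}
|z|^{1/2}|h(z)|\ge2b\ \text{ on }\gamma_{F_k},\qquad s^{1/2}M(h_n,s)\ge b\ \text{ for all $s>0$ and large $n$}.
\end{equation}
The second bound follows from \eqref{eq:coercive}, convexity and the convergence of $h_n$. For the first, consider $z\to\infty$, the case $z\to0$ being symmetric. We have $|E_+(\ii s)|^2=\e^{\sigma_+s^2}\prod_l(1+(a_l^+s)^2)$. This grows faster than any power of $s$ unless $E_+$ is a polynomial times an exponential. If the exponential is non-constant, it grows along the ray chosen in the definition of $\gamma_{F_k}$. If $E_+$ is a polynomial, then $|h(z)|$ is of order $|z|^{y+d_+}$, and $y+d_+\ge0$. This proves \eqref{eq:lower}.

Fix $U>1$. Let $\gamma$ follow $\gamma_{F_k}$ for $|u|<U$ and the rescaled ridge for $|u|>U$, with connecting arcs at $u=\pm U$. This path is admissible, and $\zeta=\ii$. For large $n$ we have $|z|^{1/2}|h_n(z)|\ge b$ on all of $\gamma$, by \eqref{eq:lower} and, on the arcs, by concavity. For $|u|\ge 1$ the inner integral $\oint f_n(w)\,\dd w/(w-z)$ is $\OO(\min(1,|z|^{-1}))$. By Lemma \ref{lem:ridge}, the part $|u|\ge U$ therefore contributes at most
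\[
C\int_{\gamma\cap\{|u|\ge U\}}\e^{-|u|/2}\dd\ell\le C\e^{-U/2}
\]
to $R$. The same bound holds for the double integral in \eqref{eq:KK}.

On the part $|u|<U$ the contour is fixed, $f_n(w)/h_n(z)$ converges uniformly, and $|w-z|^{-1}$ is integrable. Finally, $f_n/h_n$ converges uniformly on the arc in $A$. For $j<k$ this is because the arc avoids the positive axis. For $j\ge k$ the ratio is analytic in $\C^*$, and we apply the maximum principle between two circles on which $h$ has no zeros. Letting $n\to\infty$ and then $U\to\infty$ gives \eqref{eq:limit}.

It remains to realize a given chain. Take $\rho=1$. Up to a constant and a power of $w$, a factor $1-aw$ or $1-a/w$ with $a>0$ is contributed to \eqref{eq:G} by a level with $r=1/a$ or $r=a$. Powers of $w$ are adjusted by the choice of $x_j$. With the parameters \eqref{eq:L} of $F_1$, choose $t$ so large that both numbers $T_\pm=t-\kappa_\pm-\sum_{l\le n}a_l^\pm$ exceed $n$, and let $k_\pm=\lceil T_\pm^2/(\sigma_\pm+1/n)\rceil$. Then $T_\pm/k_\pm\to0$ and $T_\pm^2/k_\pm\to\sigma_\pm$, so
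\[
\e^{tw}(1-T_\pm w/k_\pm)^{k_\pm}\prod_{l\le n}(1-a_l^\pm w)\to E_\pm(w).
\]
This defines the levels up to $m_1$. The levels between $m_j$ and $m_{j+1}$ are obtained from $F_{j+1}/F_j\in\LL_0$ by truncating the products and replacing $\e^{-s_\pm w^{\pm1}}$ by $(1-(s_\pm+1/n)w^{\pm1}/n)^n$.
\end{proof}

\subsection{Proof of Theorem \ref{th:class}}

We begin with a measure of the size of a function. Write $H_f(w)=wf'(w)/f(w)$. Let $g$ be a constant multiple of $G_p(\rho w)$, with the parameters \eqref{eq:param}, and put
\[
\Lambda(g)=\max_{|w-\ii|\le1/2}|H_g(w)|,\qquad V=\sum_l\big((a_l^+)^2+(a_l^-)^2\big).
\]
Since $0\le a_l^\pm\le1$, we have
\begin{equation}\label{eq:H}
H_g(w)=d+\kappa_+w-\kappa_-/w+\OO(V)
\end{equation}
uniformly on compact subsets of $\HH$. On the unit circle,
\begin{equation}\label{eq:dc}
\partial_c\log|g|=\frac{\Im H_g}{\sin\theta},\qquad \partial_c^2\log|g|=-\sum_{l,\pm}\frac{2(a_l^\pm)^2}{|1-a_l^\pm w|^4}\le-\frac V8 .
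\end{equation}
Cauchy's estimate at $w=\ii$ now gives $V\le C\Lambda(g)$, and then \eqref{eq:H} gives $|d|+|\kappa_+|+|\kappa_-|\le C\Lambda(g)$. In particular, the functions $H_g/\Lambda(g)$ form a normal family on $\HH$, and none of their limits vanishes identically.

We also need quotients. For $m_p\ge m_q$ we have
\begin{equation}\label{eq:ratio}
\frac{G_p(\rho w)}{G_q(\rho w)}={\rm const}\cdot w^{k}B(w),\qquad B(w)=\prod_{m_q<l\le m_p}(1-a_l^+w)(1-a_l^-/w),
\end{equation}
with $k\in\Z$. Let $S$ be the sum of the numbers $a_l^\pm$ that occur in $B$. On the unit circle,
\begin{equation}\label{eq:dB}
\partial_c\log|B|=-\sum_{l,\pm}\frac{a_l^\pm}{|1-a_l^\pm w|^2}\le-\frac S4 .
\end{equation}
As above, it follows that the logarithmic derivatives of a sequence of quotients \eqref{eq:ratio} are locally bounded on $\HH$ if and only if $|k|+S$ is bounded. This property is unaffected when $\log\rho$ is changed by a bounded amount.

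\begin{lemma}\label{lem:compact}
Let $g_n$ and $B_n$ be sequences of functions as above.
\begin{enumerate}
\item If $\Lambda(g_n)$ is bounded, then $g_n\Rightarrow F\in\LL$ along a subsequence. If $S$ is bounded, then a subsequence of $B_n$ converges locally uniformly on $\C^*$ to a member of $\LL_0$.
\item Suppose that $\Lambda(g_n)\to\infty$, $M(g_n,1)=1$ and $M(g_n,\e^u)\ge\e^{-|u|/2}$ for all $u$. Then $M(g_n,\e^u)\to\infty$ for every $u\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. This is the classical argument of Laguerre and P\'olya, see \cite[Ch.~VIII]{L}. Arrange each list $a_l^\pm$ in decreasing order. Pass to a subsequence along which $d$, $\kappa_\pm$, each $a_l^\pm$ and $\sum_l(a_l^\pm)^2$ converge. Since $a_l^\pm\le(V/l)^{1/2}$, on compact sets we have
\[
\sum_{l>l_0}\log\big((1-a_l^\pm w)\e^{a_l^\pm w}\big)=-\frac{w^2}2\sum_{l>l_0}(a_l^\pm)^2+\OO(l_0^{-1/2}).
\]
Letting $n\to\infty$ and then $l_0\to\infty$, we get a limit of the form \eqref{eq:L}. For $B_n$ use $a_l^\pm\le S/l$ and expand to first order.

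2. If not, a subsequence is bounded on the annulus between the radii $1$ and $\e^u$. A further subsequence converges inside the annulus, and the limit is not identically zero because $M(g_n,\e^{u/2})\ge\e^{-|u|/4}$. Along it, $H_{g_n}$ is bounded on some disc in $\HH$. Any limit of $H_{g_n}/\Lambda(g_n)$ then vanishes on that disc and hence on $\HH$, which is impossible.
\end{proof}

We now give each site its own scale. Let $N_p$ be the minimum of $s^{1/2}M(G_p,s)$ over $s>0$, and let it be attained at $\rho_p=\e^{u_p}$. Define
\[
g_p(w)=\frac{G_p(\rho_pw)}{M(G_p,\rho_p)},\qquad \psi_p(u)=\log M(g_p,\e^u)+\frac u2,\qquad W_p(z)=\log\frac{|z|^{1/2}|G_p(z)|}{N_p}.
\]
The function $\psi_p$ is convex and non-negative, and $\psi_p(0)=0$. On the ridge of $p$ we have $W_p=\psi_p(u-u_p)\ge0$. We work with the equivalent kernel $\tilde K(p,q)=K(p,q)N_q/N_p$. Apply Lemma \ref{lem:deform} with $\rho=\rho_p$, and write $\tilde K=\tilde A+\tilde R$ accordingly.

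\begin{lemma}\label{lem:bound}
On the arc in $\tilde A$ we have $|N_qG_p/(N_pG_q)|\le\e^{-W_q(\zeta)}$. Moreover,
\begin{equation}\label{eq:bound}
|\tilde A|\le\e^{-W_q(\zeta)},\qquad |\tilde R|^2\le C\int_\gamma\e^{-|u-u_p|/2-2W_q(z)}\dd\ell .
\end{equation}
In particular, taking for $\gamma$ the ridge of $q$, we see that $|\tilde K(p,q)|$ is bounded by an absolute constant.
\end{lemma}

\begin{proof}
The bounds on the arc follow from the last claim of Lemma \ref{lem:deform} and from $|\zeta|^{1/2}|G_p(\zeta)|\le N_p$. Next let $\phi(z)=\frac1{2\pi\ii}\oint_{|w|=1}g_p(w)\,\dd w/(w-z)$. Then
\[
|\tilde R|\le\frac1\pi\int_\gamma|z/\rho_p|^{1/2}\,|\phi(z/\rho_p)|\,\e^{-W_q(z)}\dd\ell .
\]
By the Cauchy--Schwarz inequality it suffices to show that
\[
\int_\gamma|z/\rho_p|\,|\phi(z/\rho_p)|^2\,\e^{|u-u_p|/2}\dd\ell\le C .
\]
For $|u-u_p|\ge1$ the integrand is at most $C\e^{-|u-u_p|/2}$, and Lemma \ref{lem:ridge} applies. For the rest we use Carleson's embedding theorem \cite{C}. It states that if a measure $\omega$ on the open unit disc gives mass at most $C_1\delta$ to every disc of radius $\delta$ centered on the unit circle, then $\int|f|^2\dd\omega\le CC_1\|f\|^2$ for all $f$ in the Hardy space $H^2$. The functions $\phi(z)$ and $\phi(1/z)$ on the unit disc have $H^2$ norm at most $1$, because $|g_p|\le1$ on the circle. By Lemma \ref{lem:ridge}, the hypothesis holds for $\dd\ell$ on the part of $\gamma/\rho_p$ in $1/\e<|z|<1$, and on the image under $z\mapsto1/z$ of the part in $1<|z|<\e$.
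\end{proof}

Each point $(x,j)$ of $\Z\times\{1,\dots,N\}$ determines a sequence of sites $(x_j+x,m_j)$, which we simply call a site. Start from a subsequence along which $\PP_n\to\PP$. By Lemma \ref{lem:compact} and a diagonal argument we may assume the following for all sites $p$ and $q$.
\begin{itemize}
\item The difference $u_p-u_q$ has a limit in $[-\infty,\infty]$.
\item Either $g_p$ converges to a member of $\LL$, and we call $p$ \emph{tame}. Or $\Lambda(g_p)\to\infty$ and $H_{g_p}/\Lambda(g_p)$ converges on $\HH$ to a function $\mathcal H_p\not\equiv0$, and we call $p$ \emph{steep}.
\item If $m_p\ge m_q$ and $u_p-u_q$ is bounded, then the quotient \eqref{eq:ratio} with $\rho=\rho_p$ either converges up to constants to a member of $\LL_0$, or has $|k|+S\to\infty$. In the first case we call $p$ and $q$ \emph{comparable}.
\end{itemize}
Thus $p$ and $q$ are comparable exactly when $u_p-u_q$ is bounded and
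\[
H_{g_p}(w)=H_{g_q}(w\rho_p/\rho_q)+\OO(1)
\]
locally uniformly on $\HH$. This is an equivalence relation, and comparable sites are both tame or both steep. Write $p\sim q$ if $p$ and $q$ are comparable and, in the steep case, also $u_p-u_q\to0$. The classes of $\sim$ will be the blocks.

Two tame sites are equivalent as soon as $u_p-u_q$ is bounded. Equivalent steep sites have the same function $\mathcal H$. If $q$ is steep, then by Lemma \ref{lem:compact} and convexity
\begin{equation}\label{eq:steep}
\psi_q(u)\to\infty\quad\text{uniformly on $|u|\ge\eta$, for every }\eta>0 .
\end{equation}
So for fixed $x$ the minimizers of $\psi_q(u)+xu$ tend to $0$, and every site on the level of $q$ is equivalent to $q$. A steep class is therefore of the form $\Z\times J$.

For a steep site we need a path on which only the neighborhood of one point matters. The ridge can fail to have this property, since it may run almost along a circle. The next lemma corrects this.

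\begin{lemma}\label{lem:steep}
Let $q$ be steep. There is $\theta_*\in[0,\pi]$, depending only on $\mathcal H_q$, with the following property. For every $\delta>0$, every sufficiently small $\eta\in(0,\delta)$ and all large $n$, there is an admissible path $\gamma$ that meets each circle $|z|=\e^u$ with $|u-u_q|\ne\eta$ once, and such that
\begin{enumerate}
\item $W_q\ge0$ on $\gamma$;
\item $W_q\to\infty$ uniformly on the part of $\gamma$ with $|u-u_q|\ge\eta/2$;
\item $|\theta-\theta_*|\le\delta$ on the rest of $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Measure $u$ from $u_q$, and write $g,\Lambda,\mathcal H$ and $W(u,\theta)$ for $g_q,\Lambda(g_q),\mathcal H_q$ and $W_q(\rho_q\e^{u+\ii\theta})$. Then
\begin{equation}\label{eq:gradW}
\Lambda^{-1}\partial_uW\to\Re\mathcal H,\qquad \Lambda^{-1}\partial_\theta W\to-\Im\mathcal H
\end{equation}
locally uniformly on $\HH$. By \eqref{eq:dc}, the real analytic function $\Im\mathcal H(\e^{\ii\theta})/\sin\theta$ is non-decreasing on $(0,\pi)$.

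Suppose first that it is not identically zero. Then there is $\theta_*\in[0,\pi]$ such that it is negative for $\theta<\theta_*$ and positive for $\theta>\theta_*$. For small $\eta$, $|u|\le\eta$ and large $n$, we get $\partial_\theta W>0$ at $\theta_*-\delta$ and $\partial_\theta W<0$ at $\theta_*+\delta$, whenever these angles lie in $(0,\pi)$. By concavity in $c$, the ridge satisfies $|\theta(u)-\theta_*|\le\delta$ for $|u|\le\eta$. In view of \eqref{eq:steep}, the ridge itself has the required properties.

Suppose now that $\Im\mathcal H$ vanishes on the upper unit semicircle. Then $V=o(\Lambda)$ by \eqref{eq:dc}, and \eqref{eq:H} shows that
\[
\mathcal H(w)=\xi+\kappa(w+1/w),\qquad \xi=\lim d/\Lambda,\quad \kappa=\lim\kappa_+/\Lambda=-\lim\kappa_-/\Lambda .
\]
Consider the products over $l$ in the representation \eqref{eq:L} of $g$. The logarithm of their modulus is $\OO(V)$ on compact subsets of $\HH$. It is at most $CV$ on any fixed circle, since $|(1-z)\e^z|\le\e^{|z|^2/2}$. Hence $\psi_q(u)/\Lambda\to\xi u+2|\kappa\sinh u|$. As $\psi_q\ge0$ and $\mathcal H\not\equiv0$, we conclude that $|\xi|\le2|\kappa|$ and $\kappa\ne0$. Define $\theta_*$ by $\xi=-2\kappa\cos\theta_*$. Then
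\[
\Re\mathcal H=2\kappa(\cosh u\cos\theta-\cos\theta_*),\qquad \Im\mathcal H=2\kappa\sinh u\sin\theta .
\]
We treat $\kappa<0$. For $\kappa>0$ replace $u$ by $-u$ in what follows.

Let $\eta$ be small. By \eqref{eq:gradW} there is $b>0$ such that, for $|u|\le\eta$ and large $n$,
\[
\partial_uW(u,\theta_*+\delta)\ge b\Lambda,\qquad \partial_uW(u,\theta_*-\delta)\le-b\Lambda,
\]
whenever these angles lie in $(0,\pi)$. The sign of $\Im\mathcal H$ shows that $\theta(u)\to0$ uniformly on $[-\eta,-\eta/4]$ and $\theta(u)\to\pi$ uniformly on $[\eta/4,\eta]$. To define $\gamma$, replace $\theta(u)$ for $|u|\le\eta$ by the nearest point of $[\theta_*-\delta,\theta_*+\delta]$, and reconnect to the ridge by arcs at $u=\pm\eta$. Property 3 is clear.

Suppose that $\theta(u)>\theta_*+\delta$ for some $|u|\le\eta$. For large $n$ this forces $u>-\eta/4$, and by continuity $\theta(u')=\theta_*+\delta$ for some $u'$ with $-\eta/4<u'<\min(u,\eta/4)$. Therefore
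\[
W(u,\theta_*+\delta)\ge\psi_q(u')+b\Lambda(u-u')\ge0,
\]
and the left-hand side is at least $b\Lambda\eta/4$ if $|u|\ge\eta/2$. The points with $\theta(u)<\theta_*-\delta$ are treated in the same way, with $\max(u,-\eta/4)<u'<\eta/4$. Together with \eqref{eq:steep}, this proves 1 and 2 away from the two arcs. On the arcs they follow by concavity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:class}]
\emph{Tame classes.} Let $p$ be tame, with $g_p\to g$. Since $\psi_p\ge0$, the remark after \eqref{eq:coercive} gives $0\in I(g)$. By \eqref{eq:coercive} and convexity there is $b>0$ with
\begin{equation}\label{eq:tame}
\psi_p(u)\ge b|u|-1\qquad\text{for all $u$ and large $n$}.
\end{equation}
Fix a site $o$ in a tame class, and let $J$ be the set of $j$ for which the class contains some $(x,j)$. For $j\in J$ we have $G_{p_j}(\rho_ow)\Rightarrow F_j\in\LL$, and we have just seen that $x\in I(F_j)$ whenever $(x,j)$ is in the class. Conversely, let $p=(x,j)$ with $x\in I(F_j)$. By \eqref{eq:coercive} and convexity, $u_p-u_o$ is bounded, so $p$ is tame and $p\sim o$. The class is therefore $\bigcup_{j\in J}I(F_j)\times\{j\}$. The $F_j$ form a chain because the sites are comparable. By Theorem \ref{th:limit}, the restriction of $\PP$ to the class has the kernel \eqref{eq:KK}.

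If $p$ and $q$ are tame and not equivalent, then $|u_p-u_q|\to\infty$. Using the ridge of $q$ in \eqref{eq:bound}, together with \eqref{eq:tame} and Lemma \ref{lem:ridge}, we find $\tilde K(p,q)\to0$.

\emph{Entries with $q$ steep.} Let $q$ be steep and $p$ arbitrary. Use the path of Lemma \ref{lem:steep}. If $u_p-u_q$ has a nonzero limit, take $\eta$ smaller than its modulus. By \eqref{eq:bound} and Lemma \ref{lem:ridge},
\begin{equation}\label{eq:Rsmall}
\limsup_{n\to\infty}|\tilde R|\le C\delta^{1/2}.
\end{equation}
We claim that $\tilde A\to0$ if $p\not\sim q$. If the limit of $u_p-u_q$ is nonzero, this holds because $W_q(\zeta)\to\infty$. Otherwise $p$ and $q$ are not comparable. On the rescaled arc, $N_qG_p/(N_pG_q)$ has the form $C_n(w^kB(w))^{\pm1}$ with $|k|+S\to\infty$, and its modulus is at most $1$. It suffices to consider subsequences along which $\vartheta$ converges and either $S\to\infty$ or $S$ is bounded.

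If $S\to\infty$, then by \eqref{eq:dB} the modulus is at most $\exp(-S|\cos\theta-\cos\vartheta|/4)$, and $\tilde A\to0$. If $S$ is bounded, then $|k|\to\infty$, and we may assume that $B$ converges to a member of $\LL_0$. If the arc shrinks to a point there is nothing to prove. If it does not, then $C_n$ is bounded, and we may assume that it converges. The function $C_nB^{\pm1}$ times the indicator of the arc then converges in $L^1$, by bounded convergence. So $\tilde A\to0$ by the Riemann--Lebesgue lemma. As $\delta$ is arbitrary, we have shown that $\tilde K(p,q)\to0$ whenever $q$ is steep and $p\not\sim q$.

\emph{Steep classes.} Consider a steep class $\Z\times J$, with its angle $\theta_*$. For $p,q$ in the class we have $|\vartheta-\theta_*|\le\delta$ for large $n$. For $p=q$ we have $\tilde A=\vartheta/\pi$, so \eqref{eq:Rsmall} gives
\begin{equation}\label{eq:density}
K(p,p)\to\theta_*/\pi .
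\end{equation}
If $\theta_*$ is $0$ or $\pi$, the block is empty or full.

Let $0<\theta_*<\pi$, and let $o=(0,\min J)$. There are a chain $(Q_j)_{j\in J}$ in $\LL_0$ and real numbers $b_p\ne0$, depending on $n$, such that for $p=(x,j)$
\[
\frac{N_oG_p(\rho_ow)}{N_pG_o(\rho_ow)}=b_p\big(w^xQ_j(w)+o(1)\big).
\]
For $q=(y,k)$ it follows that $N_qG_p/(N_pG_q)$, evaluated at $\rho_pw$, equals $(b_p/b_q)(w^{x-y}Q_j/Q_k+o(1))$ uniformly on the arc. Its modulus is at most $1$ at the endpoint, which stays in a compact subset of $\HH$ if $\delta$ is small. So $b_p/b_q$ is bounded, and by symmetry so is $b_q/b_p$. Using \eqref{eq:Rsmall} and letting $\delta\downarrow0$, we obtain $(b_q/b_p)\tilde K(p,q)\to\mathcal S(x,j;y,k)$ with $\theta=\theta_*$.

\emph{Independence.} Take finitely many sites and order them by classes, with the tame classes first. The entries of $[\tilde K(p,q)]$ are bounded by Lemma \ref{lem:bound}. An entry between different classes tends to zero, except possibly when $p$ is steep and $q$ is tame. The matrix is thus block triangular up to $o(1)$. The correlation functions of $\PP$ therefore factor over the classes, which means that the blocks are independent.

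\emph{All kernels occur.} For \eqref{eq:KK} this is part of Theorem \ref{th:limit}. For \eqref{eq:sine} we may assume that $Q_1=1$. Let $t=n$, $k=[2n(1-\cos\theta)]$, $p_1=(-k,2k)$ and $r_l=1$ for $l\le2k$. Then
\[
G_{p_1}(w)=(w+1/w-2)^k\e^{n(w+1/w)}
\]
is invariant under $w\mapsto1/w$, so $M(G_{p_1},\e^u)$ is smallest at $u=0$. Since $V=2k\to\infty$, the second part of Lemma \ref{lem:compact} shows that $u_{p_1}\to0$, and $p_1$ is steep. On the unit circle $\partial_c\log|G_{p_1}|=2n-k/(1-c)$. We are thus in the first case of the proof of Lemma \ref{lem:steep}, with $\theta_*=\theta$.

Add levels as in the proof of Theorem \ref{th:limit}, so that $G_{p_j}/G_{p_1}\Rightarrow Q_j$. For small $|u|$ the ridge of $p_1$ stays in a compact subset of $\HH$, where $Q_j$ has no zeros. Hence $M(G_{p_j},\e^u)/M(G_{p_j},1)\to\infty$ for small $u\ne0$. So $u_{p_j}\to0$ and $p_j\sim p_1$. Every subsequential limit therefore has the prescribed kernel.
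\end{proof}

\subsection{Proof of Corollary \ref{cor:one}}

\begin{proof}
We first identify two frozen cases. If $I(F)$ is finite and non-empty, then $F=Cw^d\prod_{l\le m}(1-w/r_l)$. Apply Theorem \ref{th:limit} with these rates and $t\to0$. The system stays in its initial state with probability tending to one, so $\PP_F$ fills $I(F)$. The same argument with $m=n$, $r_l=n^{\pm1}$ and $t=n^{-4}$ shows that $\PP_F$ fills the half-line $I(F)$ when $F=w^d\exp(-w^{\pm1})$.

Now apply Theorem \ref{th:class} with $N=1$. If there is only one block, we are in case 1 or 2. Otherwise the blocks are intervals $I(F)$, the finite ones are full, and at most two are half-lines. On a left half-line $E_-$ is a polynomial, and we can absorb it into $Cw^dE_+$. The same holds on a right half-line with the roles exchanged. If there is no infinite block on one side, then a half-line on that side is full, and it is described by $E_\pm(w)=\e^{-w}$. So we are in case 3.

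Conversely, cases 1 and 2 occur by Theorem \ref{th:class}, the densities $0$ and $1$ being obtained for very small $t$. For case 3 let
\[
F_n(w)=w^{d'}(1-w)^{d-d'}E_+(w/n)E_-(1/(nw))\in\LL .
\]
By the last claim of Theorem \ref{th:limit}, we can choose the $n$-th system so that a multiple of $G_{p_1}$ is within $\e^{-n}$ of $F_n$ on $n^{-2}\le|w|\le n^2$. For $\rho=n$, $1$ and $1/n$, the function $G_{p_1}(\rho w)$ then converges, up to constants, to $w^dE_+(w)$, $w^{d'}(1-w)^{d-d'}$ and $w^{d'}E_-(1/w)$ respectively. By the description of the tame classes above, the corresponding intervals are distinct blocks (the middle one is absent if $d=d'$). The limit is the required one.
\end{proof}

\subsection{Proof of Theorem \ref{th:tac}}

We first show how to read off $F$ from the process. For the moment let $F\in\LL$ be arbitrary. Then $I(F_\mu)=\Z$ for all but at most two values of $\mu$. Let $O$ be an open interval that avoids these values, and write $\KK(x,\mu;y,\nu)$ for the kernel \eqref{eq:KK} of the functions $F_\mu$, $\mu\in O$. The contour $\Sigma=\Sigma(\gamma_{F_\mu})$ is the same for all $\mu\in O$. At its ends $1/F_\mu$ decays faster than any power, locally uniformly in $\mu$. Put
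\[
\alpha_x(\mu)=\frac1{2\pi\ii}\oint_{|w|=1}F_\mu(w)w^x\dd w,\qquad \beta_y(\mu)=\frac1{2\pi\ii}\int_\Sigma\frac{\dd z}{F_\mu(z)z^{y+2}} .
\]
Directly from the definitions,
\begin{gather}
\KK(x+1,\mu;y+1,\mu)-\KK(x,\mu;y,\mu)=\alpha_x(\mu)\beta_y(\mu),\label{eq:rank}\\
\alpha_x'=-\alpha_{x-1}-\alpha_{x+1},\qquad \beta_y'=\beta_{y-1}+\beta_{y+1}.\label{eq:rec}
\end{gather}

\begin{lemma}\label{lem:jump}
Let $\mu\in O$ and $|x-y|=1$. As $h\downarrow0$, the probability that $(x,\mu)$ and $(y,\mu+h)$ are occupied while $(y,\mu)$ and $(x,\mu+h)$ are empty is $h\,\KK(y,\mu;x,\mu)+\OO(h^2)$.
\end{lemma}

\begin{proof}
The computation is similar to the one for the endpoints of strings in \cite{BD}. The kernel is a smooth function of $(\mu,\nu)\in O^2$ minus
\[
\frac{\chi_{\mu<\nu}}{2\pi\ii}\oint_{|w|=1}\e^{(\nu-\mu)(w+1/w)}w^{x-y-1}\dd w .
\]
For $\nu=\mu+h$ this term is $\chi_{x=y}+h\chi_{|x-y|=1}+\OO(h^2)$, for all $x$ and $y$. Order the four points as $(x,\mu),(y,\mu),(x,\mu+h),(y,\mu+h)$. By inclusion and exclusion, the probability is $\det(\KK-{\rm diag}(0,1,1,0))$. Subtract rows $3,4$ from rows $1,2$, and then columns $1,2$ from columns $3,4$. The matrix becomes
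\[
\begin{pmatrix}
\OO(h)&\OO(h)&\OO(h^2)&-h+\OO(h^2)\\
\OO(h)&-1+\OO(h)&\OO(h)&\OO(h^2)\\
\OO(1)&\OO(1)&-1+\OO(h)&\OO(h)\\
\KK(y,\mu;x,\mu)+\OO(h)&\OO(1)&\OO(h)&\OO(h)
\end{pmatrix},
\]
and its determinant is as claimed.
\end{proof}

By Lemma \ref{lem:jump} and \eqref{eq:rank}, the process determines the products $\alpha_x\beta_y$ with $|x-y|\le1$ on $O$.

\begin{proof}[Proof of Theorem \ref{th:tac}]
Let now $\sigma_\pm>0$, so that $\alpha_x$ and $\beta_y$ are entire in $\mu$. If $\alpha_x\equiv0$, then \eqref{eq:rec} gives $\alpha_{x+k}=-\alpha_{x-k}$ for all $k$. Two such indices $x$ would make the Laurent coefficients of $F$ periodic, which is impossible. If two consecutive $\beta_y$ vanished identically, then all would. All moments of the function $s\mapsto1/F(\ii s)$ on $\R$ would then vanish, which is impossible for a nonzero function with Gaussian decay. So we can fix $y$ such that
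\begin{equation}\label{eq:nondeg}
\alpha_y(\mu)\alpha_{y+1}(\mu)\beta_y(\mu)\ne0\qquad\text{for $\mu$ outside a discrete set.}
\end{equation}

1. We prove slightly more. Let $\tilde F\in\LL$ be arbitrary, and suppose that the processes of $\tilde F_\mu$ and $F_\mu$ agree on an open interval $O$ on which $I(\tilde F_\mu)=\Z$. Shrink $O$ so that \eqref{eq:nondeg} holds on it. The quotients $\alpha_{y\pm1}/\alpha_y=\alpha_{y\pm1}\beta_y/(\alpha_y\beta_y)$ are then the same for $F$ and $\tilde F$. By \eqref{eq:rec}, so is $\alpha_y'/\alpha_y$. After multiplying $\tilde F$ by a constant, the functions $\alpha_y$ and $\alpha_{y+1}$ agree on $O$, and by \eqref{eq:rec} all $\alpha_x$ do. These are the Laurent coefficients, so $\tilde F=F$.

2. By \eqref{eq:window}, for $\mu<\nu$ we have
\begin{equation}\label{eq:incr}
G_{p(\nu)}(\rho w)/G_{p(\mu)}(\rho w)\Rightarrow\e^{-(\nu-\mu)(w+1/w)} .
\end{equation}
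Sufficiency thus follows from Theorem \ref{th:limit}. For necessity, suppose that the system converges to $\TT_F$.

Take an interval on which \eqref{eq:nondeg} holds. Suppose that the density $\KK(x,\mu;x,\mu)$ takes only the values $0$ and $1$ there. Then it is constant, and $\KK(x+1,\mu;x,\mu)=0$ by Lemma \ref{lem:jump}. By \eqref{eq:rank} this cannot happen for both $x=y$ and $x=y+1$, since $\alpha_{y+1}\beta_y\ne0$. So some point $(x,\mu_1)$, with $\mu_1$ in the interval, has a density $\varrho\in(0,1)$. The covariance of the occupations of $(x,\mu_1)$ and $(x,\mu_2)$ tends to $\varrho(1-\varrho)$ as $\mu_2\downarrow\mu_1$. Fix $\mu_2>\mu_1$ for which it is nonzero.

Along any subsequence, apply the proof of Theorem \ref{th:class} to $p_1=p(\mu_1)$ and $p_2=p(\mu_2)$. The limiting density on the first level is not constant, as $\alpha_y(\mu_1)\beta_y(\mu_1)\ne0$. By \eqref{eq:density}, all sites on that level are tame. The sites $(x,1)$ and $(x,2)$ are dependent in the limit, so they lie in one tame class. Hence, along a further subsequence, there is a scale $\rho'$ for which both $G_{p_1}(\rho'w)$ and $G_{p_2}(\rho'w)$ converge up to constants to members of $\LL$, and their quotient to a member of $\LL_0$.

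Consider the convex function $u\mapsto\log M(G_{p_2}/G_{p_1},\e^u)$. Its slopes at $\log\rho'$ stay bounded. By \eqref{eq:incr}, its slopes at $\log\rho+v$ tend to $2(\mu_2-\mu_1)\sinh v$, for every fixed $v$. It follows that $\log(\rho'/\rho)$ is bounded. Using \eqref{eq:incr} again, we find a further subsequence along which $G_{p(0)}(\rho w)\Rightarrow\tilde F\in\LL$. By Theorem \ref{th:limit}, the processes of $\tilde F_\mu$ and $F_\mu$ agree on any interval on which $I(\tilde F_\mu)=\Z$. By the proof of part 1, $\tilde F$ is a multiple of $F$. The initial subsequence was arbitrary, so $G_{p(0)}(\rho w)/G_{p(0)}(-\rho)\to F(w)/F(-1)$ along the whole sequence.

3. We must show that the stated conditions are equivalent to $G_{p(0)}(\rho w)\Rightarrow F^\epsilon$. They imply it by \eqref{eq:param} and the expansion of the logarithm to second order. Conversely, $F^\epsilon$ has no zeros, so the convergence forces $\max_{l\le m(0)}a_l^\pm\to0$. With $g(w)=G_{p(0)}(\rho w)$, the function $H_g$ then converges uniformly on the unit circle to $-\epsilon^2w^2+\epsilon^2w^{-2}$. Its Laurent coefficients of index $0$, $\pm1$ and $\pm2$ are $d$, $\pm\kappa_\pm$ and $\mp\sum_{l\le m(0)}(a_l^\pm)^2$. Comparing coefficients gives $d=0$ for large $n$, and \eqref{eq:lind}.
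\end{proof}

\begin{thebibliography}{99}

\bibitem{AFvM} M. Adler, P. L. Ferrari and P. van Moerbeke, Nonintersecting random walks in the neighborhood of a symmetric tacnode, \emph{Ann. Probab.} 41 (2013), 2599--2647.

\bibitem{AJvM} M. Adler, K. Johansson and P. van Moerbeke, Lozenge tilings of hexagons with cuts and asymptotic fluctuations: a new universality class, \emph{Math. Phys. Anal. Geom.} 21 (2018).

\bibitem{ABPW} A. Aggarwal, A. Borodin, L. Petrov and M. Wheeler, Free fermion six vertex model: symmetric functions and random domino tilings, arXiv:2109.06718.

\bibitem{A} T. Assiotis, On some integrable models in inhomogeneous space, arXiv:2310.18055.

\bibitem{Bi} P. Biane, On the free convolution with a semi-circular distribution, \emph{Indiana Univ. Math. J.} 46 (1997), 705--718.

\bibitem{Bor} A. Borodin, Periodic Schur process and cylindric partitions, \emph{Duke Math. J.} 140 (2007), 391--468.

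\bibitem{BD} A. Borodin and M. Duits, Limits of determinantal processes near a tacnode, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47 (2011), 243--258; arXiv:0911.1980.

\bibitem{BF} A. Borodin and P. L. Ferrari, Anisotropic growth of random surfaces in $2+1$ dimensions, \emph{Comm. Math. Phys.} 325 (2014), 603--684; arXiv:0804.3035.

\bibitem{BK} A. Borodin and J. Kuan, Asymptotics of Plancherel measures for the infinite-dimensional unitary group, \emph{Adv. Math.} 219 (2008), 894--931.

\bibitem{BOO} A. Borodin, A. Okounkov and G. Olshanski, Asymptotics of Plancherel measures for symmetric groups, \emph{J. Amer. Math. Soc.} 13 (2000), 481--515.

\bibitem{BO} A. Borodin and G. Olshanski, Asymptotics of Plancherel-type random partitions, \emph{J. Algebra} 313 (2007), 40--60.

\bibitem{BS} A. Borodin and S. Shlosman, Gibbs ensembles of nonintersecting paths, \emph{Comm. Math. Phys.} 293 (2010), 145--170.

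\bibitem{C} L. Carleson, Interpolations by bounded analytic functions and the corona problem, \emph{Ann. of Math.} 76 (1962), 547--559.

\bibitem{DKZ} S. Delvaux, A. B. J. Kuijlaars and L. Zhang, Critical behavior of nonintersecting Brownian motions at a tacnode, \emph{Comm. Pure Appl. Math.} 64 (2011), 1305--1383.

\bibitem{FV} P. L. Ferrari and B. Vet\H{o}, Non-colliding Brownian bridges and the asymmetric tacnode process, \emph{Electron. J. Probab.} 17 (2012), no. 44.

\bibitem{GP} V. Gorin and L. Petrov, Universality of local statistics for noncolliding random walks, \emph{Ann. Probab.} 47 (2019), 2686--2753.

\bibitem{J1} K. Johansson, Discrete orthogonal polynomial ensembles and the Plancherel measure, \emph{Ann. of Math.} 153 (2001), 259--296.

\bibitem{J2} K. Johansson, Non-colliding Brownian motions and the extended tacnode process, \emph{Comm. Math. Phys.} 319 (2013), 231--267.

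\bibitem{KT} M. Katori and H. Tanemura, Non-equilibrium dynamics of Dyson's model with an infinite number of particles, \emph{Comm. Math. Phys.} 293 (2010), 469--497.

\bibitem{L} B. Ja. Levin, \emph{Distribution of Zeros of Entire Functions}, Amer. Math. Soc., Providence, 1980.

\bibitem{M} Z. S. Mirsajjadi, Infinite-particle determinantal dynamics from Brownian motion on $\mathrm{GL}_N(\C)$, arXiv:2609.35383.

\bibitem{O} A. Okounkov, Symmetric functions and random partitions, arXiv:math/0309074.

\bibitem{OV} G. Olshanski and A. Vershik, Ergodic unitarily invariant measures on the space of infinite Hermitian matrices, \emph{Amer. Math. Soc. Transl. Ser. 2} 175 (1996), 137--175.

\bibitem{S} T. Shcherbina, On universality of bulk local regime of the deformed Gaussian unitary ensemble, \emph{J. Math. Phys. Anal. Geom.} 5 (2009), 396--433.

\end{thebibliography}

\end{document}
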